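\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\mathrel{\mbox{$\perp \kern-5.5pt \perp$}}}
\newcommand{\bi}{\leftrightarrow}

\begin{document}

\title{Which Gaussian graphical models are\\ matrix Schubert varieties?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fink, Rajchgot and Sullivant proved that the vanishing ideal of a generalized Markov chain is a symmetric Schubert determinantal ideal, and hence is generated by minors. We weaken each of the three conditions that define these graphs. The resulting class allows feedback and produces superexponentially many Schubert ideals, where the original class produces exponentially many.

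We then give necessary and sufficient graphical conditions for the vanishing ideal to be Schubert in two settings: when the condition on directed edges is dropped, and for all mixed graphs without multiple edges. In the second setting we also prove generation by minors for a family of models that are not Schubert. For general acyclic mixed graphs the criterion is the rank of an explicit matrix, and we show that deciding it is polynomial-time equivalent to Edmonds' problem.
\end{abstract}

\tableofcontents

\section{Introduction}

A Gaussian random vector $X=(X_1,\dots,X_n)$ satisfying linear structural equations $X=\Lambda^TX+\varepsilon$, with errors $\varepsilon\sim\mathcal N(0,\Omega)$, has covariance matrix
\begin{equation}\label{eq:param}
\Sigma=(I-\Lambda)^{-T}\,\Omega\,(I-\Lambda)^{-1}.
\end{equation}
A mixed graph $G=([n],B,D)$ without loops prescribes the supports of the parameters. We require $\lambda_{ij}=0$ unless $i\to j\in D$, and $\omega_{ij}=0$ unless $i=j$ or $i\bi j\in B$. The \textbf{Gaussian graphical model} $\cm_G$ consists of the matrices \eqref{eq:param} with $\Omega$ positive definite and $I-\Lambda$ invertible. Its vanishing ideal is denoted $J_G$. Directed cycles are allowed unless we say otherwise.

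The minors of $\Sigma$ that lie in $J_G$ can be read off the graph. The generic rank $\rho(A,A')$ of the submatrix $\Sigma_{A,A'}$ on $\cm_G$ is the least value of $\#C+\#C'$ over pairs $(C,C')$ that \textbf{t-separate} $A$ from $A'$. This means that every trek from $A$ to $A'$ meets $C$ on its left side or $C'$ on its right side. The result is due to Sullivant, Talaska and Draisma \cite{STD}, with cycles treated in \cite{DST}. For acyclic graphs $\rho$ is computed by a maximum flow.

We call $J_G$ \textbf{determinantal} if it is generated by the minors it contains. We call it \textbf{Schubert} if it is a symmetric Schubert determinantal ideal, in the sense recalled in Section~\ref{sect:prelim}. A Schubert ideal is generated by minors of North-East submatrices, so it is determinantal.

A \textbf{generalized Markov chain} is a mixed graph with the following properties.
\begin{enumerate}
\item[(M1)] Every edge $i\to j$ has $i<j$.
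\item[(M2)] If $i\to j\in D$ and $i\le k<l\le j$, then $k\to l\in D$.
\item[(M3)] If $i\bi j\in B$ and $i\le k<l\le j$, then $k\bi l\in B$.
\end{enumerate}

\begin{thm}[Fink--Rajchgot--Sullivant {\cite[\S4]{FRS}}]\label{thm:FRS}
If $G$ is a generalized Markov chain, then $J_G$ is Schubert.
\end{thm}

Those authors point out that their theorem does not characterize the graphs with Schubert ideals, and they ask which graphs have determinantal ideals. Generation by minors is also known for directed acyclic graphs whose underlying graph is a tree \cite{Sul}, for undirected block graphs \cite{MS1}, and for undirected cycles \cite{CHM}. See \cite{MS2} for directed models with toric ideals. It fails for general mixed graphs, where nested determinants appear \cite{DRW}. The algebra of symmetric matrix Schubert varieties was developed further in \cite{EFRW}. To our knowledge, Theorem~\ref{thm:FRS} itself has not been extended or given a converse.

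Here we do both. After some preliminaries in Section~\ref{sect:prelim}, the paper proceeds as follows.

\begin{itemize}
\item In Section~\ref{sect:layered} we define \textbf{layered Markov chains} by weakening all of (M1)--(M3), and prove that their ideals are Schubert (Theorem~\ref{thm:layered}). On $n=2m$ vertices they give at least $m!$ different ideals, including those of all of Fulton's $m\times m$ matrix Schubert varieties indexed by permutations. Theorem~\ref{thm:FRS} gives fewer than $16^n$.
\item In Section~\ref{sect:converse} we drop (M2) altogether. Under (M1) and (M3), the ideal is Schubert if and only if one equality of t-separation numbers holds at each vertex (Theorem~\ref{thm:converse}). In that case it is the ideal of the smallest generalized Markov chain containing $G$.
\item In Section~\ref{sect:simple} we drop all three conditions and assume only that $G$ has no multiple edges. We characterize the Schubert ideals by d-separation, and show that a weaker d-separation condition already makes $J_G$ determinantal (Theorem~\ref{thm:simple}).
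\item In Section~\ref{sect:general} we drop (M3). Recognizing Schubert ideals then becomes polynomial-time equivalent to symbolic determinant identity testing (Theorem~\ref{thm:hard}).
\end{itemize}

The statement one would most like is an efficient graphical criterion for all acyclic mixed graphs. We do not have one. For arbitrary graphs our criterion is the rank of a matrix of half-trek polynomials (Proposition~\ref{prop:criterion}). The last result above shows that replacing it by a deterministic polynomial-time test is the same problem as derandomizing symbolic determinant identity testing.

\section{Rank arrays and tangent spaces}\label{sect:prelim}

We write $[i,j]=\{i,\dots,j\}$, which is empty if $i>j$. We work over $\cc$ unless another field is named. The Zariski closure $V_G$ of $\cm_G$ is the closure of the image of \eqref{eq:param} on complex parameters. It is irreducible and contains the identity matrix $I$. Let $\Sym(B)$ be the linear space of symmetric matrices supported on $B$ and the diagonal. Let $\pa(l)$ be the set of parents of $l$, and put
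\[
\alpha(l)=\min(\pa(l)\cup\{l\}).
\]
Vertices joined by a bidirected edge are \textbf{siblings}.

We use the conventions of \cite{FRS}. For $w\in S_n$, let $P(w)$ be the permutation matrix of $w_0w$, and let $R(w)_{ij}$ be the number of $1$s in its rows $[1,i]$ and columns $[j,n]$. The \textbf{symmetric Schubert determinantal ideal} $J(w)$ is generated by the $(R(w)_{ij}+1)$-minors of $\Sigma_{[1,i],[j,n]}$ for all $i,j$. Its zero set $V(w)$ is a \textbf{symmetric matrix Schubert variety}.

\begin{prop}[{\cite[\S\S2--3]{FRS}}]\label{prop:FRS}
Over an algebraically closed field of characteristic other than $2$:
\begin{enumerate}
\item[(a)] $J(w)$ is prime, and $V(w)$ is normal, has codimension $\ell(w)$ and contains $I$.
\item[(b)] $J(u)\subseteq J(w)$ if and only if $u\le w$ in Bruhat order. Any sum of ideals $J(u)$ is an intersection of such ideals.
\item[(c)] If $r\ge\#[j,i]$, then the $(r+1)$-minors of $\Sigma_{[1,i],[j,n]}$ generate some $J(w)$.
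\end{enumerate}
\end{prop}

Normality comes from the identification of $V(w)$ in \cite{FRS} with a Kazhdan--Lusztig variety of type $C$. Part (c) is the case of at most one essential box.

Let $Y$ be an irreducible variety of symmetric matrices containing $I$. By the Bruhat decomposition, the generic North-East ranks on $Y$ form the array $R(w_Y)$ of a permutation $w_Y$. We have $Y\subseteq V(w_Y)$, and $w_Y=w$ if $Y=V(w)$. For $Y=V_G$ we write $w_G$, so that $R(w_G)_{ij}=\rho([1,i],[j,n])$.

Next we recall the Jacobian calculation of Foygel, Draisma and Drton \cite{FDD}. Let $a_1,\dots,a_n$ be the columns of $I-\Lambda$, and write $\langle x,y\rangle=x^T\Sigma y$. Then $\langle a_k,a_l\rangle=\omega_{kl}$. If $x_l$ denotes column $l$ of a variation $\delta\Lambda$, then differentiating this equation gives
\begin{equation}\label{eq:diff}
a_k^T(\delta\Sigma)a_l=\delta\omega_{kl}+\langle x_k,a_l\rangle+\langle a_k,x_l\rangle .
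\end{equation}
Let $\ch_G$ be the matrix of the linear forms
\begin{equation}\label{eq:rows}
\langle x_k,a_l\rangle+\langle a_k,x_l\rangle,\qquad k<l\text{ not siblings},
\end{equation}
in the unknowns $x_l\in\operatorname{span}(e_p:p\in\pa(l))$. Its nonzero entries are entries of $(I-\Lambda)^{-T}\Omega$, that is, sums over half-treks. By its \textbf{corank} we mean the number of rows minus the generic rank.

\begin{prop}\label{prop:criterion}
The codimension of $V_G$ is the corank of $\ch_G$. This corank is at least $\ell(w_G)$, with equality if and only if $J_G$ is Schubert.
\end{prop}

\begin{proof}
In \eqref{eq:diff} the term $\delta\omega_{kl}$ is free when $k=l$ or $k\bi l\in B$, and zero otherwise. So the differential of \eqref{eq:param} has the same cokernel as $\ch_G$. The rest follows because $V_G\subseteq V(w_G)$ and both varieties are irreducible.
\end{proof}

\section{Layered Markov chains}\label{sect:layered}

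Condition (M3) says that the later siblings of each vertex $k$ form an interval $[k+1,\beta(k)]$, and that $\beta$ is weakly increasing. We will allow $\beta$ to be arbitrary on certain intervals, and we will allow directed edges to point backwards.

\begin{defn}\label{def:layered}
A mixed graph is a \textbf{layered Markov chain} if it satisfies the following conditions.
\begin{enumerate}
\item[(L1)] Let $i\le k<l\le j$. If $i\to j\in D$ then $k\to l\in D$, and if $j\to i\in D$ then $l\to k\in D$.
\item[(L2)] For each $k$ there is $\beta(k)\ge k$ such that the siblings of $k$ larger than $k$ are the elements of $[k+1,\beta(k)]$.
\item[(L3)] Divide $[n]$ into intervals, called \textbf{layers}, by putting $l$ and $l+1$ together when $\alpha(l)=\alpha(l+1)$ and $l$ is not a value of $\beta$. Then $\beta(k)\le\beta(k')$ whenever $k$ lies in an earlier layer than $k'$.
\end{enumerate}
\end{defn}

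Every generalized Markov chain is a layered Markov chain.

\begin{thm}\label{thm:layered}
If $G$ is a layered Markov chain, then $J_G$ is Schubert. In particular, $J_G$ is generated by the minors that come from t-separation.
\end{thm}

As in \cite{FRS}, we use the Chevalley generators $X_i(t)=I+te_{i,i+1}$. The next lemma is the symmetric form of the Demazure product.

\begin{lem}\label{lem:demazure}
For each $w$ and $i$, the closure of
\[
\{X_i(t)^T\Sigma X_i(t):\Sigma\in V(w),\ t\in\cc\}
\]
is a symmetric matrix Schubert variety. The same holds with $X_i(t)$ and $X_i(t)^T$ exchanged.
\end{lem}

\begin{proof}
Call the closure $Y$. It is irreducible and $V(w)\subseteq Y\subseteq V(w_Y)$. The operation adds a multiple of row $i$ to row $i+1$, which preserves all North-East ranks. It also adds a multiple of column $i$ to column $i+1$, which can affect only the submatrices with column set $[i+1,n]$. So $P(w_Y)$ and $P(w)$ agree outside columns $i$ and $i+1$.

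If $w_Y=w$ we are done. Otherwise $\ell(w_Y)=\ell(w)-1$ and $Y\ne V(w)$, which forces $Y=V(w_Y)$. For the second statement, exchange the roles of rows and columns.
\end{proof}

Let $\mathcal U_\alpha$ be the set of upper unitriangular matrices whose column $l$ is supported on $[\alpha(l),l]$ for every $l$. We need a case of Lusztig's factorization \cite{Lus}.

\begin{lem}\label{lem:factor}
If $\alpha$ is weakly increasing, then $\mathcal U_\alpha$ is the closure of the set of products $c_nc_{n-1}\cdots c_2$, where
\[
c_l=X_{\alpha(l)}(t_{l,\alpha(l)})\,X_{\alpha(l)+1}(t_{l,\alpha(l)+1})\cdots X_{l-1}(t_{l,l-1}).
\]
\end{lem}

\begin{proof}
Left multiplication by $c_n^{\pm1}$ changes only rows with index at least $\alpha(n)$, so it preserves $\mathcal U_\alpha$. For generic $U\in\mathcal U_\alpha$ we can choose $c_n$ with the same last column as $U$. Then $c_n^{-1}U$ has last column $e_n$, and we conclude by induction on $n$.
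\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layered}]
\emph{Step 1: factoring $I-\Lambda$.} Let $\alpha'(l)$ be the least element of $\{l\}\cup\{k:l\to k\in D\}$. By (L1), both $\alpha$ and $\alpha'$ are weakly increasing. Moreover, a matrix is supported on $D$ and the diagonal if and only if each column $l$ vanishes above position $\alpha(l)$ and each row $l$ vanishes to the left of position $\alpha'(l)$.

Multiplying on the left by a lower triangular matrix preserves the first property. Multiplying on the right by an upper triangular matrix preserves the second. Hence a generic matrix with this support factors as $LU\Delta$, with $L^T\in\mathcal U_{\alpha'}$, $U\in\mathcal U_\alpha$ and $\Delta$ diagonal, and every such product has this support. Diagonal factors can be absorbed into $\Omega$. So $V_G$ is the closure of the set of matrices
\begin{equation}\label{eq:LU}
L^{-T}U^{-T}\,\Omega\,U^{-1}L^{-1},\qquad L^T\in\mathcal U_{\alpha'},\ U\in\mathcal U_\alpha,\ \Omega\in\Sym(B).
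\end{equation}

\emph{Step 2: enlarging the set of $\Omega$.} Let $N$ be the group of upper unitriangular matrices that are block diagonal with respect to the layers. Since $\alpha$ is constant on layers, $\mathcal U_\alpha N=\mathcal U_\alpha$. So in \eqref{eq:LU} we may let $\Omega$ range over the closure $Y$ of
\[
\{u^T\Omega u:u\in N,\ \Omega\in\Sym(B)\}.
\]
We claim that $Y=V(w_Y)$.

Fix $k$ with $\beta(k)<n$ and put $j=\beta(k)+1$. This is the first vertex of a layer, so congruence by $N$ preserves the rank of $\Omega_{[1,i],[j,n]}$ for every $i$. For $\Omega\in\Sym(B)$, row $k$ vanishes in the columns $[j,n]$, and by (L3) so do all rows in earlier layers. Therefore $R(w_Y)_{kj}=R(w_Y)_{k-1,j}$, and $R(w_Y)_{ij}=0$ for $i$ in a layer before that of $k$.

Now let $\Omega$ be a generic point of $V(w_Y)$. It has exactly these ranks. So on the columns $[\beta(k)+1,n]$, its row $k$ is a combination of the earlier rows in the same layer. Hence there is $u\in N$ such that, for all $k$, row $k$ of $u^T\Omega$ vanishes on $[\beta(k)+1,n]$. As $u$ is block diagonal, the same is true of $u^T\Omega u$. Thus $u^T\Omega u\in\Sym(B)$ and $\Omega\in Y$, proving the claim.

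\emph{Step 3: conclusion.} By Lemma~\ref{lem:factor}, we may take $U^{-1}$ in \eqref{eq:LU} to be a product of matrices $X_i(t)$, and $L^{-1}$ to be a product of matrices $X_i(t)^T$, all with independent parameters. Starting from $Y$ and applying Lemma~\ref{lem:demazure} once for each factor shows that $V_G$ is a symmetric matrix Schubert variety.
\end{proof}

\begin{ex}\label{ex:fulton}
Let $n=2m$ and $\pi\in S_m$. Let $D$ consist of the edges $k\to l$ with $k<l\le m$. Put $\beta(k)=m+\pi(k)$ for $k\le m$, and $\beta(k)=n$ for $k>m$. This is a layered Markov chain whose layers are $[1,m]$ and singletons. It satisfies (M1) and (M2).

The block $\Sigma_{[1,m],[m+1,n]}$ is a generic lower unitriangular matrix times a matrix whose row $k$ is generic on $[1,\pi(k)]$ and zero elsewhere. The other entries of $\Sigma$ are unconstrained. So $V_G$ is the product of an affine space with the matrix Schubert variety \cite{Ful} having North-East ranks $\#\{k\le i:\pi(k)\ge j\}$. This gives $m!$ different ideals. In a generalized Markov chain, each of $B$ and $D$ can be chosen in a Catalan number of ways, so there are fewer than $16^n$ such graphs.
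\end{ex}

\section{Arbitrary directed edges}\label{sect:converse}

In this section $G$ satisfies (M1) and (M3). The vertices before $l$ that are not siblings of $l$ then form an interval $[1,\kappa(l)]$, and $\kappa$ is weakly increasing. Put
\[
h(l)=\rho([1,\kappa(l)],\pa(l)),\qquad \bar\alpha(l)=\min_{l'\ge l}\alpha(l').
\]
The smallest generalized Markov chain $\bar G$ containing $G$ has the same bidirected edges as $G$, and in it the parents of $l$ are $[\bar\alpha(l),l-1]$.

\begin{thm}\label{thm:converse}
Let $G$ satisfy (M1) and (M3). The following are equivalent:
\begin{enumerate}
\item[(a)] $J_G$ is Schubert.
\item[(b)] $\rho([1,\kappa(l)],[\alpha(l),n])=\rho([1,\kappa(l)],\pa(l))$ for every vertex $l$.
\item[(c)] $J_G=J_{\bar G}$.
\end{enumerate}
\end{thm}

The proof needs the ranks of some submatrices that are not North-East justified. We set $R(w)_{i,n+1}=0$.

\begin{lem}\label{lem:columns}
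For generic $\Sigma\in V(w)$ and any $Q\subseteq[n]$,
\[
\rank\Sigma_{[1,i],Q}=\min_{1\le j\le n+1}\big(\#(Q\cap[1,j-1])+R(w)_{ij}\big).
\]
Consequently, if $p=\min Q$ and deleting column $p$ does not lower this rank, then the rank equals $R(w)_{ip}$.
\end{lem}

\begin{proof}
The inequality $\le$ is clear. Let $\pi(k)$ be the column of the $1$ in row $k$ of $P(w)$. Let $M$ be a matrix whose row $k$ is generic on $[1,\pi(k)]$ and zero elsewhere. By K\"onig's theorem, $\rank M_{[1,i],Q}$ equals the stated minimum.

In particular, the leading principal minors of $M$ are nonzero, so $M=LU$ with $L$ lower and $U$ upper triangular and both invertible. The symmetric matrix $U^TU=(U^TL^{-1})M$ has, for each $i$, the same span of its first $i$ rows as $M$. So it lies in $V(w)$ and attains the minimum.

For the last statement, let $j$ attain the minimum. If $j>p$, then deleting column $p$ lowers the rank. So $j\le p$, and the rank is $R(w)_{ij}\ge R(w)_{ip}$. The reverse inequality holds because $Q\subseteq[p,n]$.
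\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By (M1), $a_1,\dots,a_i$ and $e_1,\dots,e_i$ have the same span for each $i$. Hence
\begin{equation}\label{eq:relation}
\Sigma_{[1,\kappa(l)],[n]}\;a_l=0 .
\end{equation}
In a row $(k,l)$ of $\ch_G$ we have $k\le\kappa(l)$, so $\langle x_k,a_l\rangle=0$. Thus $\ch_G$ is block diagonal. Its block for $l$ has $\kappa(l)$ rows and rank $h(l)$, and so
\begin{equation}\label{eq:codim}
\codim V_G=\sum_l\big(\kappa(l)-h(l)\big).
\end{equation}

(b)$\Rightarrow$(a). Let $\Sigma\in\cm_G$ be generic. The matrix $\Sigma_{[1,\kappa(l)],[\alpha(l),n]}$ has rank exactly $h(l)$, and its $(h(l)+1)$-minors lie in $J(w_G)$. By \eqref{eq:relation}, $a_l$ is in its right kernel. By the usual description of the tangent space to a rank locus, every tangent vector $\delta\Sigma$ to $V(w_G)$ at $\Sigma$ satisfies $y^T(\delta\Sigma)a_l=0$ for all $y$ in the left kernel.

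This gives $\kappa(l)-h(l)$ independent linear conditions. They involve only the coordinates $a_k^T(\delta\Sigma)a_l$ with $k<l$, so the conditions for different $l$ are independent as well. By \eqref{eq:codim}, $\dim V(w_G)\le\dim V_G$, and hence $V_G=V(w_G)$.

(a)$\Rightarrow$(b). For generic $\Lambda$, equation \eqref{eq:relation} is a linear relation among the columns of $\Sigma_{[1,\kappa(l)],Q}$, for $Q=\pa(l)\cup\{l\}$, with all coefficients nonzero. So this matrix has rank $h(l)$, and deleting any one column preserves the rank. Lemma~\ref{lem:columns} gives $R(w_G)_{\kappa(l),\alpha(l)}=h(l)$.

(a)$\Rightarrow$(c). We first strengthen (b) to
\begin{equation}\label{eq:strong}
\rho([1,\kappa(l)],[\bar\alpha(l),n])=h(l).
\end{equation}
We may assume that $p=\bar\alpha(l)$ is less than $\alpha(l)$. Then $p$ is a parent of some $l'>l$. Restrict $\Sigma$ to the rows $[1,\kappa(l)]$, and let $\Phi$ be the span of the columns indexed by $\pa(l)$. By (b), column $l'$ lies in $\Phi$. Since $\kappa(l')\ge\kappa(l)$, equation \eqref{eq:relation} writes column $l'$ as the combination of the columns $q\in\pa(l')$ with coefficients $\lambda_{ql'}$.

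These coefficients are generic, and the columns before $l'$ do not depend on them. So every column indexed by $\pa(l')$ lies in $\Phi$, and in particular column $p$ does. Lemma~\ref{lem:columns}, applied to $Q=\{p\}\cup\pa(l)$, now gives \eqref{eq:strong}.

Let $G_l\subseteq\bar G_l$ be the subgraphs of $G$ and $\bar G$ induced on $[l]$. Their models are the projections of $\cm_G$ and $\cm_{\bar G}$ to the leading $l\times l$ block. Let $\bar h$ be the function $h$ for $\bar G$. We show by induction on $l$ that $\bar h(l)=h(l)$.

If this holds below $l$, then $V_{G_{l-1}}=V_{\bar G_{l-1}}$ by \eqref{eq:codim}. The number $\bar h(l)$ is the generic rank of $\Sigma_{[1,\kappa(l)],[\bar\alpha(l),l-1]}$ on this variety. It is at least $h(l)$, and by \eqref{eq:strong} it is at most $h(l)$. This completes the induction, and \eqref{eq:codim} gives $V_G=V_{\bar G}$.

(c)$\Rightarrow$(a). Apply Theorem~\ref{thm:layered} to $\bar G$.
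\end{proof}

\begin{ex}
Let $n=5$ and $D=\{3\to4,\ 3\to5\}$. Let $B$ contain every pair except those between $\{1,2\}$ and $\{4,5\}$. Condition (M2) fails but (b) holds, and $J_G$ is generated by the $2\times2$ minors of $\Sigma_{12,345}$. If we add the edges $1\bi4$ and $2\bi4$, then (b) fails at $l=5$, so the ideal is no longer Schubert.
\end{ex}

\section{Graphs without multiple edges}\label{sect:simple}

A mixed graph is \textbf{simple} if any two vertices are joined by at most one edge. This class contains all directed acyclic graphs and all bow-free acyclic graphs. We make no assumption on the labelling or on directed cycles.

For disjoint sets $A,A',C$, the \textbf{conditional independence ideal} $J_{A\ind A'\mid C}$ is generated by the $(\#C+1)$-minors of $\Sigma_{A\cup C,A'\cup C}$. It is contained in $J_G$ if and only if $C$ \textbf{d-separates} $A$ from $A'$ \cite{SRMSG,Kos}. This means that every path from $A$ to $A'$ has a non-collider in $C$, or a collider that is neither in $C$ nor an ancestor of a vertex of $C$.

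We call a pair $k<l$ a \textbf{gap} if it is the only nonadjacent pair of vertices in $[k,l]$.

\begin{thm}\label{thm:simple}
Let $G$ be a simple mixed graph.
\begin{enumerate}
\item[(a)] Suppose that for every gap $(k,l)$ some set $C_{kl}\subseteq[k+1,l-1]$ d-separates $[1,k]$ from $[l,n]$. Then
\[
J_G=\sum_{\text{gaps }(k,l)}J_{[1,k]\ind[l,n]\mid C_{kl}}.
\]
\item[(b)] $J_G$ is Schubert if and only if, for every gap $(k,l)$, one of the sets $\emptyset$ and $[k+1,l-1]$ d-separates $[1,k]$ from $[l,n]$.
\end{enumerate}
\end{thm}

The ideals in (a) are usually not Schubert. To handle them we move Proposition~\ref{prop:FRS} to other affine charts of the Lagrangian Grassmannian.

\subsection{Partial inversion}\label{ssect:sweep}

Fix $S\subseteq[n]$ with complement $T$, and put $g=\det\Sigma_{S,S}$. \textbf{Partial inversion} on $S$ is the automorphism of the open set $\{g\neq0\}$ given by
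\[
\pi_S(\Sigma)=\begin{bmatrix}-\Sigma_{S,S}^{-1}&\Sigma_{S,S}^{-1}\Sigma_{S,T}\\[2pt] \Sigma_{T,S}\Sigma_{S,S}^{-1}&\Sigma_{T,T}-\Sigma_{T,S}\Sigma_{S,S}^{-1}\Sigma_{S,T}\end{bmatrix}.
\]
See \cite{WWC} for its use in graphical models, and \cite{BDKS} for the corresponding symmetry of the Lagrangian Grassmannian.

For $k<l$, $t\ge0$ and $C\subseteq W=[k+1,l-1]$, let $J^t_{kl\mid C}$ be the ideal of $(\#C+t+1)$-minors of $\Sigma_{[1,k]\cup C,[l,n]\cup C}$. We call it \textbf{$S$-admissible} if $C=W\cap S$ or $C=W\setminus S$. The $\emptyset$-admissible ideals are those of Proposition~\ref{prop:FRS}(c). After relabelling, that proposition shows that every $J^t_{kl\mid C}$ is prime. None of them contains $g$, since they all vanish at $I$.

\begin{lem}\label{lem:sweep}
In $\kk[\Sigma]_g$, for any field $\kk$, the automorphism $\pi_S^*$ carries $J^t_{kl\mid\emptyset}$ to $J^t_{kl\mid W\cap S}$, and $J^t_{kl\mid W}$ to $J^t_{kl\mid W\setminus S}$. It carries each minor of $\Sigma$ to $\pm g^{-1}$ times a minor.
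\end{lem}

\begin{proof}
The equation $y=\Sigma x$ is equivalent to $\tilde y=\pi_S(\Sigma)\tilde x$, where $\tilde x=(y_S,x_T)$ and $\tilde y=(-x_S,y_T)$. Its solutions form a free module of rank $n$. For $A,A'\subseteq[n]$, put
\[
\tilde A=(A\setminus S)\cup(S\setminus A'),\qquad \tilde A'=(A'\setminus S)\cup(S\setminus A).
\]
Up to sign and order, the coordinates $(\tilde x_{[n]\setminus A'},\tilde y_A)$ are the coordinates $(x_{[n]\setminus\tilde A'},y_{\tilde A})$. The projection of the solution module to these coordinates therefore has cokernel isomorphic both to that of $\pi_S(\Sigma)_{A,A'}$ and to that of $\Sigma_{\tilde A,\tilde A'}$.

Comparing Fitting ideals, the $(\#A-d)$-minors of the first matrix and the $(\#\tilde A-d)$-minors of the second generate the same ideal. Taking $A=[1,k]\cup C$ and $A'=[l,n]\cup C$ with $C\in\{\emptyset,W\}$, and $d=k-t-1$, gives the first statement. For the second, let $\#A=\#A'$ and compute the determinant of the projection in the coordinates $x$ and $\tilde x$. The change from $x$ to $\tilde x$ has determinant $g$.
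\end{proof}

\begin{prop}\label{prop:saturated}
Let $K\subseteq\cc[\Sigma]$ be a sum of $S$-admissible ideals, and let $K_0$ be the corresponding sum of $\emptyset$-admissible ideals. Then $K:g=K$. Consequently $K$ is radical, and $\pi_S$ gives a dimension-preserving bijection between the components of $K$ and those of $K_0$.
\end{prop}

The proof uses Frobenius splitting, in the manner of Knutson \cite{Knu} and Knutson, Lam and Speyer \cite{KLS}. The use of such splittings for symmetric matrix Schubert varieties is mentioned in \cite{FRS}.

\begin{proof}
By Lemma~\ref{lem:sweep}, $K$ and $\pi_S^*K_0$ agree after inverting $g$. The ideal $K_0$ is an intersection of primes $J(w)$, none of which contains $g$. So the second sentence of the conclusion follows from the first.

Our generators have integer coefficients, and forming $K:g$ commutes with reduction modulo all but finitely many primes. It is therefore enough to prove $K:g=K$ over an algebraically closed field $\kk$ of odd characteristic $p$.

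Let $d\sigma$ be the standard volume form on symmetric matrices. The Cartier operator $\mathcal C$ on top forms is $p^{-1}$-linear and commutes with isomorphisms. It satisfies $\mathcal C(u\,d\sigma)=\Tr(u)\,d\sigma$, where $\Tr$ sends a monomial $m$ to $(m\prod\sigma_{ij})^{1/p}/\prod\sigma_{ij}$ if this is a monomial, and to $0$ otherwise \cite[\S1.3]{BK}. Put
\[
f=\prod_{k=1}^n\det\Sigma_{[1,k],[n-k+1,n]},\qquad
\varphi(u)=\Tr(f^{p-1}u)=\frac{\mathcal C(u\,d\sigma/f)}{d\sigma/f}.
\]
The polynomial $f$ is homogeneous. In the lexicographic order that reads the upper triangle row by row, its leading term is $\prod_{i\le j}\sigma_{ij}$. Hence $\varphi(1)=1$, so $\varphi$ is a Frobenius splitting.

We claim that $\varphi(J(w))\subseteq J(w)$ for all $w$. The ideals with this property are closed under sums and under taking minimal primes \cite[Proposition 1.2.1]{BK}. They include the principal ideals generated by the factors of $f$, and the factors with $k<n$ give the $n-1$ ideals $J(w)$ with $\ell(w)=1$. If $\ell(w)\ge2$, then $w$ covers two distinct permutations $u_1,u_2$ in Bruhat order. By codimension, $J(w)$ is a minimal prime of $J(u_1)+J(u_2)$. The claim follows by induction.

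The Jacobian matrix of $\pi_S$ is block triangular. Its three diagonal blocks have determinants $\pm g^{-(\#S+1)}$, $g^{-\#T}$ and $1$, so $\pi_S^*d\sigma=\pm g^{-(n+1)}d\sigma$. By Lemma~\ref{lem:sweep}, $\pi_S^*f=g^{-n}\tilde f$ for a polynomial $\tilde f$. Thus $\pi_S^*(d\sigma/f)=\pm d\sigma/(g\tilde f)$, and $\pi_S^*$ transports $\varphi$ to
\[
\tilde\varphi(u)=\psi(g^{p-1}u),\qquad\text{where }\psi(u)=\Tr(\tilde f^{\,p-1}u).
\]
In particular $\tilde\varphi(1)=1$.

Let $Q$ be an $S$-admissible ideal. By the claim and Lemma~\ref{lem:sweep}, $\tilde\varphi$ preserves $Q\kk[\Sigma]_g$. So does $\psi$, because $g$ is a unit there. Now $\psi$ preserves $\kk[\Sigma]$, and $Q=Q\kk[\Sigma]_g\cap\kk[\Sigma]$ because $Q$ is prime and $g\notin Q$. Hence $\psi(Q)\subseteq Q$, and summing gives $\psi(K)\subseteq K$. Finally, if $gu\in K$ then
\[
u=\tilde\varphi(u^p)=\psi(g^{p-1}u^p)\in K.\qedhere
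\]
\end{proof}

\begin{rmk}
Proposition~\ref{prop:saturated} also extends the Bruhat order decomposition of conditional independence ideals in \cite{FRS}, which is the case $S=\emptyset$. For any fixed $S$, it applies to all collections of statements $[1,k]\ind[l,n]\mid C$ in which $C$ is $[k+1,l-1]\cap S$ or $[k+1,l-1]\setminus S$.
\end{rmk}

\subsection{From d-separation to generators}

At $(\Lambda,\Omega)=(0,I)$ the differential of \eqref{eq:param} is $\delta\Lambda+\delta\Lambda^T+\delta\Omega$. For a simple graph it is injective. Its image $T_G$ is the space of symmetric matrices vanishing at all nonadjacent pairs. So, as is known \cite{ADDOW}, the codimension of $V_G$ is the number of nonadjacent pairs. Working near the identity matrix is also the approach of \cite{vOD}.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
(a) Let $(k,l)$ and $(k',l')$ be distinct gaps, labelled so that $k<k'$ and $l<l'$. Suppose $k'<x<l$. By the definition of a gap, $x$ is adjacent to both $k$ and $l'$. The path $k,x,l'$ must be blocked by both $C_{kl}$ and $C_{k'l'}$. If $x$ is a non-collider on this path, it belongs to both sets. If it is a collider, it belongs to neither.

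It follows that the union $S$ of all the sets $C_{kl}$ satisfies $C_{kl}=S\cap[k+1,l-1]$ for every gap. So the sum $K$ in the statement is a sum of $S$-admissible ideals, and $K\subseteq J_G$.

The corresponding ideal $K_0$ is generated by the variables $\sigma_{ij}$ with $i\le k$ and $j\ge l$ for some gap $(k,l)$. Such pairs $(i,j)$ are d-separated, hence nonadjacent. Conversely, every nonadjacent pair encloses a gap. So $K_0$ is a prime ideal with the same codimension as $J_G$. By Proposition~\ref{prop:saturated} the same is true of $K$, and therefore $K=J_G$.

(b) Suppose the condition holds. By (a), the prime ideal $J_G$ is a sum of $\emptyset$-admissible ideals. By Proposition~\ref{prop:FRS} it is an intersection of ideals $J(w)$, and so it is one of them.

Conversely, suppose $J_G=J(w)$. The parametrization is an immersion at $(0,I)$, so $V(w)$ contains a smooth analytic germ at $I$ of full dimension, with tangent space $T_G$. A normal variety is analytically irreducible at every point. Hence this germ is the whole germ of $V(w)$, and $T_G$ is the Zariski tangent space of $V(w)$ at $I$.

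Let $(k,l)$ be a gap. Then $\sigma_{kl}$ is a linear combination of the differentials at $I$ of the minors generating $J(w)$. None of these minors is principal. A non-principal minor has zero differential at $I$ unless its rows and columns are $C\cup\{a\}$ and $C\cup\{b\}$, in which case the differential is $\pm\sigma_{ab}$. So for some $i,j$, one of the $(R(w)_{ij}+1)$-minors of $\Sigma_{[1,i],[j,n]}$ has this form with $\{a,b\}=\{k,l\}$.

Here $C\subseteq[j,i]$ and $\#C=R(w)_{ij}\ge\#[j,i]$, so $C=[j,i]$. It follows that $a<b$, and so $(a,b)=(k,l)$. If $i<j$, then $\Sigma_{[1,i],[j,n]}=0$ on the model, with $k\le i$ and $l\ge j$. Thus $[1,k]\ind[l,n]$. If $i\ge j$, then $[1,j-1]\ind[i+1,n]\mid[j,i]$ holds on the model, with $k<j$ and $l>i$. By the weak union property of conditional independence, $[1,k]\ind[l,n]\mid[k+1,l-1]$. In both cases the required d-separation follows.
\end{proof}

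\begin{ex}
Fix $b\ge2$ and $n\ge b+2$, and join the vertices at distance at most $b$ as follows. Two odd vertices are joined by a forward directed edge, two even vertices by a bidirected edge, and an odd vertex points to an even one. This is a regression on an autoregressive input, with moving average errors.

Let $S$ be the set of odd vertices. The three blocks of $\pi_S(\Sigma)$ are the negated concentration matrix of the input, the regression coefficients, and the error covariance. All three vanish at distance greater than $b$. By Lemma~\ref{lem:sweep} the hypothesis of Theorem~\ref{thm:simple}(a) holds, and
\[
J_G=\sum_{k=1}^{n-b-1}J_{[1,k]\ind[k+b+1,n]\,\mid\,S\cap[k+1,k+b]}.
\]
This ideal is not Schubert. Indeed, the endpoints of each gap are joined both through an even collider and through an odd non-collider lying between them.
\end{ex}

\section{Arbitrary bidirected edges}\label{sect:general}

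\textbf{Edmonds' problem} \cite{Edm} asks whether a square matrix, whose entries are affine linear forms in $\tau_1,\dots,\tau_q$ with integer coefficients, has nonzero determinant. Random substitution solves it in randomized polynomial time. Finding a deterministic polynomial-time algorithm is a long-standing problem, tied to circuit lower bounds \cite{KI}.

\begin{thm}\label{thm:hard}
Deciding whether $J_G$ is Schubert, for graphs satisfying (M1), is polynomial-time equivalent to Edmonds' problem. This remains true for graphs satisfying both (M1) and (M2). For these graphs, deciding whether $J_G$ is determinantal is at least as hard as Edmonds' problem.
\end{thm}

We first put Edmonds' problem in a normal form. A \textbf{coloured matrix} is a square matrix $\Theta$ in which each row $i$ has a type $t(i)\in[0,q]$ and each column $j$ has a colour $c(j)\in[3]$. Each entry $\Theta_{ij}$ is $0$ or the indeterminate $\theta_{t(i),c(j)}$, and no row has two nonzero entries of the same colour.

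\begin{lem}\label{lem:coloured}
Edmonds' problem reduces in polynomial time to its restriction to coloured matrices.
\end{lem}

\begin{proof}
Let $M$ be an instance, which we may assume has no zero row. Compute the entries of $My$ from the unknowns $y$ by a straight-line program. Each step defines a new unknown $u$ from earlier ones by an equation
\[
u+u'=0,\qquad u+u'+u''=0\qquad\text{or}\qquad u+\tau_tu'=0.
\]
Integer coefficients are handled by binary expansion, so polynomially many steps suffice. Add the equation $u=0$ for each output $u$. The result is a square system that is nonsingular if and only if $M$ is.

Two steps of the first kind copy an unknown into any desired colour, passing through a colour different from both. So we may arrange that the unknowns in each equation have distinct colours, and that in $u+\tau_tu'=0$ they have colours $1$ and $2$ respectively. Give these equations type $t$, and give all others type $0$.

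Let $\Theta$ be the coloured matrix with this support. Divide its column $j$ by $\theta_{0,c(j)}$, and each row of type $t\ge1$ by $\theta_{t,1}/\theta_{0,1}$. We recover our system, with the algebraically independent values $\tau_t=\theta_{0,1}\theta_{t,2}/(\theta_{0,2}\theta_{t,1})$.
\end{proof}

We now build a graph $G(\Theta)$ of polynomial size. Its vertex set is a union of consecutive intervals, called blocks, and $D$ consists of all forward edges inside each block. So (M1) and (M2) hold. The first block consists of $1,2,3,4$, followed by a \textbf{gate} $g_i$ for each row of $\Theta$ and a \textbf{wire} $v_j$ for each column. Every other block is a \textbf{$Z$-probe} for some $Z\subseteq[4]$. It has $\#Z+1$ vertices, and we refer to it by its last vertex.

The set $B$ contains all pairs except the following ones, which we say are \textbf{cut}. A private probe is one created for a single gate or wire.
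\begin{enumerate}
\item[(C1)] All pairs in $[4]$ are cut.
\item[(C2)] Each $Z$-probe is cut from the elements of $Z$.
\item[(C3)] Each gate or wire that is preceded by $m$ gates and wires is cut from $m$ private $[4]$-probes.
\item[(C4)] The wire $v_j$ is cut from the two elements of $[3]\setminus\{c(j)\}$, and from a private $\{4\}$-probe.
\item[(C5)] The gate $g_i$ is cut from each colour in $[3]$ that does not occur in row $i$, and from a private $[3]$-probe.
\item[(C6)] The gate $g_i$ is cut from $v_j$ whenever $\Theta_{ij}\ne0$.
\item[(C7)] For each type $t$ there is an $\emptyset$-probe $z_t$, cut from all gates of type $t$.
\end{enumerate}

\begin{prop}\label{prop:gadget}
Let $G=G(\Theta)$. Then $J_G=0$ if and only if $\det\Theta\ne0$. Moreover, $J_G$ contains no minor of $\Sigma$.
\end{prop}

\begin{proof}
Every ancestor of a vertex is a parent of it, so we can write $x_l=\sum_{p\in\pa(l)}x_{lp}a_p$. By \eqref{eq:rows}, the row of $\ch_G$ for a cut pair $\{k,l\}$ is then
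\[
\sum_{p\in\pa(k)}x_{kp}\,\omega_{pl}+\sum_{p\in\pa(l)}x_{lp}\,\omega_{pk}.
\]
Here the $\omega$'s are zero on cut pairs and are otherwise independent indeterminates.

We set the rows equal to zero in the order listed. At each of the first five stages, the new rows form a square nonsingular system in the new unknowns named below.
\begin{itemize}
\item The rows (C1) force $x_{lp}=0$ for $l\le4$.
\item For a $Z$-probe $z$, the rows (C2) have the generic coefficient matrix $(\omega_{ps})_{p\in\pa(z),\,s\in Z}$. They force $x_z=0$. The row of a pair $\{z,v\}$, with $v$ a gate or wire, is from now on a generic linear form in the $x_{vp}$ with $p\notin Z$, provided $z$ is private.
\item The rows (C3) therefore force $x_{vp}=0$ for all gates and wires $v$ and all $p>4$. The row of a cut pair $\{s,v\}$ with $s\le3$ now reads $\omega_{ss}x_{vs}$.
\item The rows (C4) force $x_{v_j,s}=0$ for $s\le3$.
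\item The rows (C5) force $x_{g_i,4}=0$, and $x_{g_i,s}=0$ for the colours $s$ absent from row $i$.
\end{itemize}
The rows (C6) become $\omega_{c(j),v_j}x_{g_i,c(j)}+\omega_{4,g_i}x_{v_j,4}$, and they determine the remaining unknowns of the gates. In particular, the rows (C1)--(C6) are linearly independent. After substitution, the row (C7) for $g_i$ becomes
\[
-\omega_{4,g_i}\sum_{j:\,\Theta_{ij}\ne0}\frac{\omega_{c(j),z_{t(i)}}}{\omega_{c(j),v_j}}\;x_{v_j,4}.
\]
Up to scaling rows and columns, these forms have matrix $\Theta$, with $\theta_{t,s}=\omega_{s,z_t}$. So $\ch_G$ has corank zero if and only if $\det\Theta\ne0$. By Proposition~\ref{prop:criterion}, this proves the first statement.

Suppose that $J_G$ contains a minor, and choose one of least size. At a generic point of the model its matrix has corank one. Its differential is therefore $\delta\Sigma\mapsto y^T(\delta\Sigma)y'$ for nonzero vectors $y,y'$, and it vanishes on all the variations \eqref{eq:diff}. Write $y=\sum_{k\in K}\eta_ka_k$ and $y'=\sum_{l\in L}\eta'_la_l$ with nonzero coefficients.

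Varying $\Omega$ shows that $K\cap L=\emptyset$ and that every pair in $K\times L$ is cut. Varying $\Lambda$ shows that the products $\eta_k\eta'_l$ give a linear relation among the corresponding rows of $\ch_G$, and that
\begin{equation}\label{eq:equil}
\langle y,a_p\rangle=0\ \text{ for }p\in\pa(L),\qquad \langle a_p,y'\rangle=0\ \text{ for }p\in\pa(K).
\end{equation}
The relation must involve a row (C7), so by symmetry we may assume $z_t\in K$ and $g_i\in L$. Then $L$ consists of gates.

If $K$ contained a private probe $z$, we would have $L=\{g_i\}$. Any parent of $z$ is a sibling of $g_i$, so this would contradict \eqref{eq:equil}. Hence $K\subseteq\{u_1,u_2,u_3,z_t\}$, where $u_s$ is the wire of colour $s$ in row $i$ if there is one, and $u_s=s$ otherwise. By \eqref{eq:equil},
\[
\sum_{k\in K}\eta_k\,\omega_{pk}=0\qquad\text{for all }p\in[4].
\]
The vector $(\omega_{p,u_s})_{p\in[4]}$ is supported on $\{s,4\}$ and is nonzero at $s$, while $(\omega_{p,z_t})_{p\in[4]}$ is generic. These four vectors are independent, which is a contradiction.
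\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For $G=G(\Theta)$ the ideal $J_G$ contains no minor. So it is Schubert, or determinantal, if and only if it is zero. Lemma~\ref{lem:coloured} and Proposition~\ref{prop:gadget} now give both hardness statements.

Conversely, let $G$ satisfy (M1). We compute $w_G$ by maximum flows. Let $d$ be the number of rows of $\ch_G$ minus $\ell(w_G)$. By Proposition~\ref{prop:criterion}, $J_G$ is Schubert if and only if $\rank\ch_G\ge d$. Equivalently, the $d\times d$ matrix $M_1\ch_GM_2$ is nonsingular, where $M_1$ and $M_2$ are matrices of new indeterminates.

The entries of $\ch_G$ are sums over half-treks. So $M_1\ch_GM_2$ is the path matrix of an explicit acyclic network of polynomial size, with edges labelled by $1$ or by indeterminates. As in \cite{Val}, such a path matrix is, up to sign, the Schur complement of a unitriangular block in a matrix of affine linear forms. That matrix is the required instance of Edmonds' problem.
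\end{proof}

\begin{rmk}
Conditions (M2) and (M3) thus play different roles. Dropping (M2) leaves a graphical criterion and produces no new Schubert ideals. Dropping (M3) produces superexponentially many new ones, and makes recognition equivalent to Edmonds' problem.

Two questions remain open here. We do not know whether every Schubert ideal $J_G$, with $G$ satisfying (M1), is the ideal of a layered Markov chain. And for determinantal ideals that are not Schubert, Theorem~\ref{thm:simple}(a) gives only a sufficient condition.
\end{rmk}

\end{document}
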